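\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{questions}[theorem]{Questions}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Rat}{\operatorname{Rat}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cores}{\operatorname{cor}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\cl}[1]{\langle #1\rangle}

\begin{document}

\title[Zero-cycles on reductive groups]{Is the Chow group of zero-cycles
on a reductive group over a global function field finitely generated?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth compactification of a connected reductive group
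over a field $F$ of characteristic $p>0$, and let $A_0(X)$ be the Chow
group of its zero-cycles of degree zero. We show that $A_0(X)$ is
finite if $F$ is a global or a local field. The main step is an exact
computation of the $p$-primary part, valid over the function field of
a curve over any perfect field. For a torus $T$ it is the $p$-primary
part of the group $T(F)/R$ of $R$-equivalence classes. There is no
restriction on the dimension or on the ramification of $T$.
\end{abstract}

\maketitle

\section*{Introduction}

A \emph{smooth compactification} of a variety over a field $F$ is a
smooth projective $F$-variety $X$ containing it as a dense open subset.
We write $\CH_0(X)$ for the Chow group of zero-cycles and $A_0(X)$ for
the kernel of the degree map on it. Up to isomorphism these groups do
not depend on the compactification.

Let $X$ be a smooth compactification of a connected reductive
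$F$-group $G$. Then $A_0(X)$ has finite exponent, so $\CH_0(X)$ is
finitely generated exactly when $A_0(X)$ is finite. A flasque
resolution of $G$ provides a torus $S$ and a homomorphism
\[
 \chi\colon A_0(X)\to H^1(F,S);
\]
see \S\ref{ss.flasque}. If $G=T$ is a torus, the target is the group
$T(F)/R$ of $R$-equivalence classes, and $\chi$ is onto. The target is
finite when $F$ is finitely generated or local \cite{CTS77}. The source
involves points over all finite extensions of $F$ at once, and is much
less understood.

\begin{questions}\label{q}\
\begin{enumerate}
\item[\rm(a)] If $G$ is a torus, when is $\chi$ an isomorphism?
\item[\rm(b)] Is $A_0(X)$ finite if $F$ is finitely generated or local?
\end{enumerate}
\end{questions}

For tori of dimension at most $3$, Merkurjev \cite{Me} proved that
$A_0(X)\cong T(F)/R$ over every field, which answers both questions.
For a discussion of (a) see \cite[\S3]{Ku} and \cite[\S4]{Ka}. Over a
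$p$-adic field, Colliot-Th\'el\`ene \cite{CT05} proved that the
prime-to-$p$ part of $A_0(X)$ is finite. Saito and Sato \cite{SS} then
proved a general finiteness theorem over local fields, again away from
the residue characteristic. Over global function fields, zero-cycles on
rationally connected varieties have been studied by means of the
integral Tate conjecture; see \cite{TX} and the references there.

In this paper we treat Questions~\ref{q} in characteristic $p>0$, for
groups of any dimension, and including the $p$-primary part.

\begin{theorem}\label{thmA}
Let $k$ be a perfect field of characteristic $p>0$. Let $F$ be the
function field of a curve over $k$, or the field $k((t))$. Let $X$ be a
smooth compactification of a connected reductive $F$-group. Then
$\chi\colon A_0(X)\to H^1(F,S)$ is an isomorphism on $p$-primary parts.
\end{theorem}

In particular, if a torus $T$ over such a field splits over an
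extension of $p$-power degree, then $A_0(X)\cong T(F)/R$.

\begin{theorem}\label{thmB}
Let $F$ be a global or a local field of characteristic $p>0$, and let
$X$ be a smooth compactification of a connected reductive $F$-group $G$.
\begin{enumerate}
\item[\rm(a)] The group $A_0(X)$ is finite.
\item[\rm(b)] If $F$ is global and $G$ is quasisplit, for instance a
torus, then $\chi$ induces an isomorphism
\[
 \ker\Bigl[A_0(X)\to\prod_vA_0(X_{F_v})\Bigr]\;\cong\;
 \ker\Bigl[H^1(F,S)\to\prod_vH^1(F_v,S)\Bigr].
\]
\end{enumerate}
\end{theorem}

These theorems do not settle Question~\ref{q}(b) for finitely generated
fields of larger transcendence degree. We do not treat characteristic
zero.

To prove Theorem~\ref{thmA} for a torus, we compare a closed point with
its norm, which is a rational point. Their difference is made of
Pontryagin products of at least two cycles of degree zero. We extract
$p$-power roots of the points involved. This rewrites each such product
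in terms of longer ones (\S\ref{s.p}). All the roots lie on curves of
one and the same genus, and Riemann--Roch then shows that long products
vanish (\S\ref{s.curves}). No integral model of $X$ is needed. For the
prime-to-$p$ part of Theorem~\ref{thmB}, we move a locally trivial
cycle to a single closed point (\S\ref{s.move}) and kill the same
products by Hilbert's irreducibility theorem (\S\ref{s.fin}).

Several ingredients are adapted from earlier work. Filtering
zero-cycles by Pontryagin powers is Bloch's method for abelian
varieties \cite{Bl76}. Riemann--Roch is used as in Voevodsky's
nilpotence theorem \cite{Vo}. Products of conjugate cycles are Weil
transfers in the sense of Karpenko \cite{Kar}. Replacing a cycle by one
closed point with prescribed local behaviour goes back to Salberger
\cite{Sa}.

\medskip
\noindent{\bf Some terminology.}
For a field $E$ we write $\overline E$ for an algebraic closure and
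$\Gamma_E$ for the absolute Galois group. The group of zero-cycles on
$Y$ is $Z_0(Y)$. Push-forward of cycles along a finite extension $E'/E$
is called \emph{transfer} and is denoted by $\tr_{E'/E}$. Weil
restriction is denoted by $R_{E'/E}$. The identity of $G$ is $o$. All
ground fields are infinite. Tori have smooth compactifications in every
characteristic \cite{CHS}; for other groups $X$ is part of the data.

\section{Preliminaries on zero-cycles and tori}

\subsection{Zero-cycles}\label{ss.cycles}
Let $Y$ be a smooth projective variety. The group $\CH_0(Y)$ is
generated by the closed points of any dense open subset. A rational map
from $Y$ to a smooth projective variety acts on $\CH_0$ through its
graph. On cycles supported in its domain it acts by push-forward.
Consequently $A_0$ is a stable birational invariant
\cite[\S16.1]{Fu}. In particular, we may always assume that
$\dim G\geqslant2$.

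If $A$ is a finite product of finite field extensions of $F$ and
$x\in G(A)$, we put
\[
 \cl{A,x}=x_*[\Spec A]-[A:F]\,[o]\in A_0(X).
\]
These classes generate $A_0(X)$, and $\cl{A,x}$ depends only on the
$R$-equivalence class of $x$. If $L/F$ splits $G$, then $G_L$ is
rational, so $[L:F]$ kills $A_0(X)$. Hence every element of $A_0(X)$
has the form $\cl{A,x}$.

\subsection{Flasque resolutions}\label{ss.flasque}
We refer to \cite{CTS77,CTS87,CT08} for the following facts. There is a
central extension
\[
 1\to S\to H\to G\to1,
\]
in which $S$ is a flasque torus and $H$ is an extension of a
quasitrivial torus by a simply connected semisimple group. Let
$\partial\colon G(E)\to H^1(E,S)$ be the boundary map. The $S$-torsor
$H\to G$ extends to $X$. Evaluating it on zero-cycles gives the
homomorphism $\chi$, with
\[
 \chi\cl{E,x}=\cores_{E/F}\partial(x).
\]
It commutes with restriction and with transfer. If $G=T$ is a torus,
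then $\partial$ induces an isomorphism $T(E)/R\cong H^1(E,S)$ for every
field $E\supset F$, and norms correspond to corestrictions. A flasque
torus split by a cyclic extension is a direct factor of a quasitrivial
torus (Endo--Miyata), so its $H^1$ vanishes.

\begin{lem}\label{qs}
Let $G$ be quasisplit, let $T$ be a maximal torus of a Borel subgroup,
and let $X_T$ be a smooth compactification of $T$. Over every extension
of $F$, the inclusion of $T$ induces an isomorphism
$A_0(X_T)\cong A_0(X)$, compatible with transfers and with $\chi$.
\end{lem}

\begin{proof}
The big cell of $G$ is the product of $T$ and an affine space. The
inverse image of $T$ in $H$ is an extension of two quasitrivial tori,
hence is quasitrivial. It is thus a flasque resolution of $T$ with the
same kernel $S$.
\end{proof}

\subsection{The group ring}\label{ss.ring}
Let $G=T$ be a torus and let $E/F$ be an algebraic extension. Base
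change embeds $Z_0(T_E)$ as a subring of the group ring
$\Lambda=\Z[T(\overline F)]$, whose unit is $1=[o]$. The image consists
of the $\Gamma_E$-invariant elements in which the coefficient of each
point is divisible by the inseparable degree of that point over $E$.
In these terms
\[
 \tr_{E'/E}(z)=[E':E]_{\rm insep}\sum_{\sigma\colon E'\to\overline F}\sigma(z).
\]

Let $\Rat(E)\subset Z_0(T_E)$ be the group of cycles rationally
equivalent to zero on $X_E$. It is an ideal. Indeed, multiplication by
a closed point is the composite of a restriction, a translation and a
transfer, and each of these preserves rational equivalence.

We shall produce elements of $\Rat(E)$ by specialization. A zero-cycle
on $X_{E(t)}$ has a specialization at each point of $\PP^1(E)$, and all
of these are rationally equivalent. They are computed by reducing the
geometric points of the cycle along a valuation of $\overline{E(t)}$.

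For an \'etale $E$-algebra $A$ and $x\in T(A)$, put
$\Phi=\Hom_E(A,\overline F)$, $x_\varphi=\varphi(x)$ and
\[
 \nu_{A/E}(x)=\prod_{\varphi\in\Phi}([x_\varphi]-1)\in Z_0(T_E).
\]
Expanding $\prod_\varphi\bigl(1+([x_\varphi]-1)\bigr)$ gives
\begin{equation}\label{expand}
 [N_{A/E}\,x]-1=\sum_{\varphi}([x_\varphi]-1)
 +\sum_{J\subset\Phi,\ |J|\geqslant2}\ \prod_{\varphi\in J}([x_\varphi]-1).
\end{equation}
In the last sum, the $\Gamma_E$-orbit of $J$ contributes the transfer
of a cycle $\nu$ attached to an algebra of degree $|J|$.

\begin{lem}\label{nu0}
If the component of $x$ on some factor of $A$ is $R$-equivalent to $o$,
then $\nu_{A/E}(x)\in\Rat(E)$.
\end{lem}

\begin{proof}
That component lifts to the quasitrivial torus $H$, which is open in an
affine space. So there is a point $x(t)\in T(A(t))$, regular at $0$ and
$1$, such that $x(0)=x$ and one component of $x(1)$ is $o$. The cycle
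$\nu_{A(t)/E(t)}(x(t))$ specializes to $\nu_{A/E}(x)$ and to $0$.
\end{proof}

\section{Inseparable roots and curves of bounded genus}\label{s.curves}

In this section $F$ is the function field of a curve over a perfect
field $k$ of characteristic $p$, and $T$ is an $F$-torus. For a finite
extension $E/F$ put $E_n=E^{1/p^n}$. Then $[E_n:E]=p^n$, and every
finite extension of $F$ is of the form $E_n$ with $E/F$ separable. The
group $T(\overline F)$ is uniquely $p$-divisible. If $x\in T(E)$, then
$x^{1/p^n}$ lies in $T(E_n)$ and has norm $x$.

We fix an \'etale $F$-algebra $A$ and a point $x\in T(A)$, and put
$\Phi=\Hom_F(A,\overline F)$.

\begin{lem}\label{curve}
There are an integer $g$ and a finite Galois extension $L'/F$ splitting
$T$ with the following property. Let $\varphi\in\Phi$, let
$E=\varphi(A)$, and let $n\geqslant0$. Then $E\subset L'$, and there exist
\begin{enumerate}
\item[\rm(i)] a smooth projective geometrically connected $E$-curve $C$
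of genus $g$ with $C(L')\neq\varnothing$;
\item[\rm(ii)] a rational map $f\colon C\dashrightarrow T_E$ and a point
$y\in C(E_n)$ in its domain, such that $f(y)=x_\varphi^{1/p^n}$.
\end{enumerate}
\end{lem}

What matters is that $C$ and $f$ are defined over $E$, and not only over
$E_n$.

\begin{proof}
Let $L/F$ be a finite Galois extension splitting $T$ and $A$. Let $D_n$
be the smooth projective $k$-curve with function field $L_n$. Let $g$
be the genus of the geometric components of $D_0$. Choose a finite
Galois extension $k'/k$ over which each of them is defined and has a
rational point, and put $L'=Lk'$. The curve $D_n$ is obtained from $D_0$
by a power of the Frobenius automorphism of $k$. That automorphism
extends to $k'$, so the same $g$ and $k'$ serve for every $D_n$.

The group $\Delta=\Gal(L/E)$ acts on $L_n$, hence on $D_n$. It also acts
on the split $k$-torus $T_0$ with the same character lattice as $T$, and
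$T_E=(T_0\times_k\Spec L)/\Delta$. The point
$x_\varphi^{1/p^n}\in T(E_n)$ is a $\Delta$-equivariant morphism
$\Spec L_n\to T_0$, that is, an equivariant rational map
$D_n\dashrightarrow T_0$. By Galois descent we get a rational map
\[
 f\colon (D_n\times_k\Spec L)/\Delta\dashrightarrow T_E .
\]
The generic point of $D_n$ and the inclusion $L\subset L_n$ define an
equivariant morphism $\Spec L_n\to D_n\times_k\Spec L$. It descends to
an $E_n$-point $y$ in the domain of $f$, and $f(y)=x_\varphi^{1/p^n}$.
Let $C$ be the connected component containing $y$. It is geometrically
connected because $E_n/E$ is purely inseparable. Over $L'$ it becomes a
component of $D_n\times_kL'$, which proves (i).
\end{proof}

Let $e=(e_\varphi)_{\varphi\in\Phi}$ be a nonzero family of nonnegative
integers. Put $|e|=\sum e_\varphi$, and let $v(e)$ be the least of the
$p$-adic valuations of the $e_\varphi$. For $n\geqslant0$ define
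\[
 \xi_n^e=\prod_{\varphi}\bigl([x_\varphi^{1/p^n}]-1\bigr)^{e_\varphi},
 \qquad j(n,e)=\max\bigl(0,\,n-v(e)\bigr),
\]
\[
 w(n,e)=p^{\,j(n,e)}\sum_{e'\in\Gamma_F\cdot e}\xi_n^{e'}\in\Lambda .
\]

\begin{prop}\label{nilp}
Each $w(n,e)$ lies in $Z_0(T)$ and has degree zero. There is an integer
$N$, independent of $n$, such that $w(n,e)\in\Rat(F)$ whenever some
$e_\varphi$ is at least $N$.
\end{prop}

\begin{proof}
Write $j=j(n,e)$ and $s=n-j$, so that $p^s$ divides every $e_\varphi$.
For $0<i\leqslant p^s$ we have $v_p\binom{p^s}{i}=s-v_p(i)$, and the
inseparable degree of $x_\varphi^{i/p^n}$ over $F_j$ divides
$p^{s-v_p(i)}$. Hence $([x_\varphi^{1/p^n}]-1)^{p^s}$ is a cycle over
the separable closure of $F_j$.

Let $M/F$ be the separable extension fixed by the stabilizer of $e$. By
Galois descent, the factor of $\xi_n^e$ belonging to any one
$\Gamma_M$-orbit in $\Phi$ lies in $Z_0(T_{M_j})$. Moreover
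\[
 w(n,e)=\tr_{M_j/F}(\xi_n^e).
\]
This proves the first assertion.

Put $N=(2g+1)([L':F]+1)$ and suppose that $a=e_\varphi\geqslant N$. As
$\Rat(M_j)$ is an ideal, it is enough to show that it contains the
factor of $\xi^e_n$ belonging to the orbit of $\varphi$. Take
$E,C,f,y$ as in Lemma~\ref{curve}. The field $B=M_jE$ is separable over
$M_j$, and its $M_j$-embeddings correspond to the elements of that
orbit. The point $y$ is purely inseparable over $B$, of degree dividing
$p^s$. Since $p^s$ divides $a$, the divisor $\mathcal D_0=a\cdot y$ is
defined over $B$.

The curve $C_{BL'}$ has a rational point, and hence a very ample linear
system of degree $2g+1$. A general member is \'etale, lies in the
domain of $f$, and is disjoint from its conjugates over $B$. Indeed,
these are nonempty open conditions on a Weil restriction of a
projective space. The push-forward $Z$ of such a member to $C_B$ is an
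\'etale divisor of degree at most $(2g+1)[L':F]$, and all its residue
fields split $T$.

By the choice of $N$, the divisor $\mathcal D_0-Z$ has degree at least
$2g+1$ and so is very ample. Thus $\mathcal D_0$ is linearly equivalent
to an \'etale divisor $\mathcal D_\infty=Z+Z'$ in the domain of $f$,
with $Z'$ effective. Let $\mathcal D_t$ be the generic member of the
pencil through $\mathcal D_0$ and $\mathcal D_\infty$. It is \'etale
over $B(t)$, hence over $M_j(t)$, and it lies in the domain of $f$. So
we may form the cycle
\[
 \nu_{\mathcal D_t/M_j(t)}(f)\in Z_0(T_{M_j(t)}).
\]
At $t=0$ it specializes to the factor under consideration. At
$t=\infty$ it specializes to $\nu_{\mathcal D_\infty/M_j}(f)$. The
latter lies in $\Rat(M_j)$ by Lemma~\ref{nu0}, since all points of a
split torus are $R$-equivalent.
\end{proof}

\section{The $p$-primary part}\label{s.p}

We identify the $p$-primary part of $A_0(X)$ with
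$A_0(X)\otimes\Z_{(p)}$.

\begin{prop}\label{vanish}
In the notation of \S\ref{s.curves}, the class of $w(n,e)$ in
$A_0(X)\otimes\Z_{(p)}$ is zero whenever $|e|\geqslant2$.
\end{prop}

\begin{proof}
Choose $Q=p^r$ killing $A_0(X)\otimes\Z_{(p)}$, and put $n'=n+r$.
Consider the $\Gamma_F$-invariant polynomial
\[
 P=p^{\,j(n,e)}\sum_{e'\in\Gamma_F\cdot e}\ \prod_\varphi
 \bigl((1+Y_\varphi)^Q-1\bigr)^{e'_\varphi}=\sum_b c_b\,Y^b .
\]
The substitution $Y_\varphi=[x_\varphi^{1/p^{n'}}]-1$ turns $P$ into
$w(n,e)$.

Every partial derivative of $P$ is divisible by $p^{\,j(n,e)+v(e)}Q$,
and therefore by $p^{n'}$. Thus $p^{n'}$ divides $b_\varphi c_b$ for all
$b$ and $\varphi$. In other words, $p^{\,j(n',b)}$ divides $c_b$.
Collecting the monomials into orbits, we write $w(n,e)$ as an integral
combination of the cycles $w(n',b)$.

The terms of lowest degree in $P$ are those with
$b\in\Gamma_F\cdot e$, and their coefficient is
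$p^{\,j(n,e)}Q^{|e|}$. Since $j(n',e)\leqslant j(n,e)+r$, we obtain
\begin{equation}\label{step}
 w(n,e)\in Q^{|e|-1}\,\Z\,w(n',e)+\sum_{|b|>|e|}\Z\,w(n',b).
\end{equation}
For $|e|\geqslant2$ the first term on the right is zero in
$A_0(X)\otimes\Z_{(p)}$.

By Proposition~\ref{nilp}, the assertion holds for all $n$ as soon as
$|e|\geqslant N|\Phi|$. Descending induction on $|e|$, using
\eqref{step}, proves it for all $n$ and all $|e|\geqslant2$.
\end{proof}

\begin{prop}\label{normp}
Let $F$ be as in Theorem~{\rm\ref{thmA}}, let $T$ be an $F$-torus, let
$A$ be an \'etale $F$-algebra, and let $x\in T(A)$. For every power $q$
of $p$ we have
\[
 \cl{A^{1/q},x^{1/q}}=\cl{A,x}=\cl{F,N_{A/F}\,x}
 \quad\text{in }A_0(X)\otimes\Z_{(p)} .
\]
\end{prop}

\begin{proof}
First let $F$ be a function field. The second equality follows from
\eqref{expand} and Proposition~\ref{vanish}, applied with $n=0$ to the
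characteristic functions of the subsets $J$. For the first, write
$q=p^n$ and expand
\[
 \sum_\varphi([x_\varphi]-1)
 =\sum_{i=1}^q\binom qi\sum_\varphi\bigl([x_\varphi^{1/q}]-1\bigr)^i .
\]
The term $i=1$ represents $\cl{A^{1/q},x^{1/q}}$. As
$v_p\binom qi=n-v_p(i)$, each other term is an integral combination of
cycles $w(n,e)$ with $|e|=i\geqslant2$.

Now let $F=k((t))$. The equalities depend only on the $R$-equivalence
class of $x$. This class is a coset of the image of $H(A)$, so it is
open. The henselization of $k(t)$ at $t=0$ is dense in $F$ and has the
same absolute Galois group. Hence $T$, $A$, and some point in the class
of $x$ are defined over a finite extension of $k(t)$ inside $F$. The
equalities follow by base change.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{thmA}}]
Let $G$ be a torus. By Proposition~\ref{normp}, the map
$x\mapsto\cl{F,x}$ is a surjective homomorphism
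$T(F)/R\to A_0(X)\otimes\Z_{(p)}$; additivity is the case
$A=F\times F$. Since $\chi\cl{F,x}=\partial(x)$, it is inverse to $\chi$
on $p$-primary parts. By Lemma~\ref{qs} the theorem holds for all
quasisplit groups.

Next suppose that $G$ is quasisplit over $F'=F^{1/q}$ for some power
$q$ of $p$. The group $A_0(X)$ is generated by classes $\cl{E,x}$ with
$x$ regular semisimple. Such an $x$ lies in a maximal torus of $G_E$.
Apply Proposition~\ref{normp} to this torus over $E$, and push forward
to $X$. This shows that
\[
 \tr_{F'/F}\colon A_0(X_{F'})\to A_0(X)
\]
is onto on $p$-primary parts. The map
$\cores\colon H^1(F',S)\to H^1(F,S)$ is bijective. Indeed, it is induced
by the $q$-th power isomorphism $S(F_s^{1/q})\to S(F_s)$, where $F_s$ is
the separable closure. Thus $\chi\circ\tr_{F'/F}=\cores\circ\chi$ is
bijective on $p$-primary parts, and so is $\chi$.

In general, consider the perfect closure of the fixed field of a Sylow
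pro-$p$ subgroup of $\Gamma_F$. It has cohomological dimension at most
$1$, so $G$ is quasisplit over it by Steinberg's theorem
\cite[II.2.2, III.2.3]{Se}. Hence the preceding case applies over a
finite separable extension of $F$ of degree prime to $p$. Restriction
and transfer exhibit the $p$-primary part of $\chi$ over $F$ as a
retract of the one over this extension. A retract of an isomorphism is
an isomorphism.
\end{proof}

\section{Moving a locally trivial cycle}\label{s.move}

From now on $K$ is the perfect closure of a global function field $F$.
For a place $v$ we write $K_v$ for the perfect closure of $F_v$, with
its $v$-adic topology. It is henselian, and weak approximation holds
for $K$.

Finite extensions of $K$ satisfy Hilbert's irreducibility theorem in
the following form. Let a geometrically irreducible variety be
generically finite \'etale over a projective space, and let a finite
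extension $\Omega$ of the ground field be given. Then the rational
points whose fibre is \'etale and irreducible over $\Omega$ are dense
at any finite set of places. This follows from the same statement for
global fields \cite{FJ}, since all the data descend to one.

Fix a finite set $\Sigma$ of places and a finite Galois extension $L/K$
of degree $m$. Call a finite extension $M/K$ \emph{large} if every
place of $M$ above $\Sigma$ splits completely in $LM$.

\begin{prop}\label{move}
Let $\alpha\in A_0(X_K)$ vanish in $A_0(X_{K_v})$ for all $v\in\Sigma$,
and let $\Omega/K$ be finite. Then $\alpha=\cl{M,y}$ for a large
extension $M/K$ linearly disjoint from $\Omega$ and a point $y\in G(M)$.
\end{prop}

We need some preparation. The variety $G$ is birational to its generic
torus, which lies over the rational variety of maximal tori
\cite[XIV.6]{SGA3}. A torus is a smooth quotient of a quasitrivial one.
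So there is a smooth $K$-morphism $\rho\colon V\to G$ with $\rho(0)=o$,
where $V$ is an open neighbourhood of $0$ in an affine space.

Let $G(E)^\rho$ be the subgroup generated by $\rho(V(E))$. Its elements
are $R$-equivalent to $o$. If $M$ is an \'etale $K$-algebra, weak
approximation on $V$ shows that $G(M)^\rho$ is dense in the open
subgroup $\prod_{v\in\Sigma}G(M\otimes K_v)^\rho$.

Let $N_v\subset Z_0(G_{K_v})$ be the subgroup generated by the cycles
\[
 x_*[\Spec E]-(xr)_*[\Spec E],\qquad
 E/K_v\text{ finite},\quad x\in G(E),\quad r\in G(E)^\rho .
\]
The class modulo $N_v$ of an effective cycle of given degree is locally
constant. Indeed, by Hensel's lemma there is a neighbourhood of $o$ in
$G(\overline K_v)$ whose $E$-points lie in $G(E)^\rho$ for every $E$. By
Krasner's lemma, a closed point $P'$ close to $P$ has residue field
containing that of $P$. Hence $P'\equiv[K_v(P'):K_v(P)]\,P$ modulo
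$N_v$.

\begin{lem}\label{approx}
For $v\in\Sigma$, let $r_v\in Z_0(G_{K_v})$ be rationally equivalent to
zero on $X_{K_v}$. Then there is a cycle $r\in Z_0(G_K)$, rationally
equivalent to zero on $X_K$, with $r\equiv r_v\pmod{N_v}$ for all
$v\in\Sigma$.
\end{lem}

\begin{proof}
On a smooth projective variety, Bloch's cycle complex is
quasi-isomorphic to its subcomplex of cycles meeting a given closed
subset properly on all faces \cite[Part I, II.3.5]{Le}. Apply this to
the subset $X\setminus G$. By additivity, we are reduced to the case
where $r_v=0$ at all places but one, and at that place $r_v$ is the
image of $\operatorname{div}(f)$. Here $f$ is a function on a smooth
connected projective curve $C\to X_{K_v}$, and all its zeros and poles
map into $G$.

Put $Y=X\times\PP^3$, $U=G\times\PP^3$ and $d=\dim Y$, and fix a
projective embedding of $Y$. Embed $C$ in $Y_{K_v}$ over $X$. Let $B$ be
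the finite set consisting of $C\setminus U$ and the zeros and poles of
$f$. Take $d-1$ general forms of large degree vanishing on $C$. They cut
out a one-dimensional scheme $D$ which agrees with $C$ near $B$ and has
no component in $Y\setminus U$.

The scheme $D$ is Cohen--Macaulay. Extend $f$ by $1$ on the other
components. This gives an invertible meromorphic function on $D$, which
is a unit along $D\setminus U$. Its ideal of denominators, twisted by a
large integer, has a section $h$ which vanishes neither at a generic
point of $D$ nor at a point of $D\setminus U$. Both $h$ and $fh$ lift to
forms on $Y$. They cut out on $D$ two zero-cycles supported in $U$,
whose difference is $\operatorname{div}(f)$.

These cycles are complete intersections in $Y$ of the same multidegree.
Choose two $d$-tuples of forms over $K$ which approximate their
equations at $v$. At each other place of $\Sigma$, let both tuples
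approximate one tuple cutting out a finite subscheme of $U$. The two
resulting zero-cycles are rationally equivalent on $Y_K$. By local
constancy, the image $r$ of their difference in $X_K$ has the required
properties.
\end{proof}

\begin{proof}[Proof of Proposition~{\rm\ref{move}}]
\emph{Step 1.} By Lemma~\ref{approx}, the class $\alpha$ is represented
by a cycle which lies in $N_v$ for all $v\in\Sigma$. Write it as
$x^+_*[\Spec A^+]-x^-_*[\Spec A^-]$, where the $A^\pm$ are \'etale
$K$-algebras of the same degree. We claim that we may arrange for the
existence of points
\[
 x_v^\pm\in x^\pm\,G(A^\pm\otimes K_v)^\rho\qquad(v\in\Sigma)
\]
such that $x_v^+$ and $x_v^-$ define the same cycle on $G_{K_v}$.

Indeed, at $v$ our cycle is a sum of generators of $N_v$. Consider one
of them, given by $(E,x,r)$. Points algebraic over $K$ are dense in
$G(E)$. So there are a finite extension $M'/K$ and $a\in G(M')$ such
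that $E$ is a factor of $M'\otimes K_v$ and the image of $a$ lies in
$xG(E)^\rho$. Adjoin $(M',a)$ to both $(A^+,x^+)$ and $(A^-,x^-)$. On the
factor $E$ take the local point $xr$ on the positive side and $x$ on the
negative side. Keep $a$ at all other local factors. This cancels the
generator, and the claim follows.

\emph{Step 2.} By Bertini's theorem, there is for each $v\in\Sigma$ a
smooth complete intersection curve $C_v\subset X_{K_v}$ through $o$ and
the support of $x_v^\pm$. We take these curves of one large multidegree.
Move $x_v^+$ and $x_v^-$ slightly along $C_v$, so that together they
embed $\Spec((A^+\times A^-)\otimes K_v)$ in $C_v\setminus\{o\}$. They
stay in the cosets of Step 1. Their difference is close to zero in the
Jacobian $J_v$ of $C_v$. It is therefore a norm from
$J_v(L\otimes K_v)$, because the norm morphism is smooth.

Consider the $K$-variety of pairs consisting of an embedding of
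$\Spec(A^+\times A^-)$ in $G\setminus\{o\}$ and equations of a smooth
complete intersection curve through its image and $o$. For large
multidegree it is open in a vector bundle over an open subset of
$R_{A^+\times A^-/K}\,G$. The condition that the difference of the two
cycles be a norm is open on its $K_v$-points, since the norm morphism of
the relative Jacobian is smooth.

We now approximate, first in the cosets $x^\pm G(A^\pm)^\rho$ and then
in the vector bundle. We obtain a smooth geometrically connected curve
$C\subset X_K$ through $o$, and a divisor $D$ of degree zero on $C$
representing $\alpha$. For each $v\in\Sigma$, the divisor $D$ is
linearly equivalent to the norm of a divisor $D_v$ of degree zero on
$C_{L\otimes K_v}$.

\emph{Step 3.} Let $n$ be large. The norm of a general member of
$|D_v+n\,o|$ is a reduced member of $|D+mn\,o|$ over $K_v$. It is
supported in $G$, and its residue fields contain $L$. The universal
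divisor over the very ample system $|D+mn\,o|$ is geometrically
irreducible and generically \'etale. By Hilbert's theorem there is a
member over $K$ which is close to these local members and is a closed
point irreducible over $\Omega$. By Krasner's lemma its residue field
$M$ is large.
\end{proof}

\section{Finiteness}\label{s.fin}

We keep the field $K$ of \S\ref{s.move}. Let $T$ be a $K$-torus with
smooth compactification $X_T$ and flasque torus $S$, and assume that
$L$ splits $S$. Call a finite extension $M/K$ \emph{good} if all
decomposition groups of $LM/M$ are cyclic. A finite extension of a good
field is good.

\begin{lem}\label{coh}
Let $M$ be good and let $M'/M$ be finite. The group $H^1(M,S)$ is finite.
\begin{enumerate}
\item[\rm(a)] If $M'$ is linearly disjoint from $LM$ over $M$, then
$\cores\colon H^1(M',S)\to H^1(M,S)$ is onto.
\item[\rm(b)] If $m$ divides $[LM':LM]$, then the restriction
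$H^1(M,S)\to H^1(M',S)$ is zero.
\end{enumerate}
\end{lem}

\begin{proof}
Passing from a global field to its perfect closure replaces $H^1(-,S)$
by its prime-to-$p$ part, so we may use global duality. All the local
groups $H^1(M_w,S)$ vanish by \S\ref{ss.flasque}. By Tate--Nakayama
duality, $H^1(M,S)$ is therefore dual to the prime-to-$p$ part of the
group of everywhere locally trivial classes in $H^2(M,S^*)$, where
$S^*$ is the character lattice. The duality exchanges restriction and
corestriction.

Locally trivial classes die over $LM$, by Chebotarev's theorem. They
thus lie in the finite subgroup $H^2(\Gal(LM/M),S^*)$. In case (a),
restriction to $M'$ is injective on this subgroup. In case (b), a
locally trivial class over $M'$ is the restriction of a class killed by
$m$ over $M''=M'\cap LM$. Its corestriction to $M''$ is zero, because
$[M':M'']=[LM':LM]$.
\end{proof}

\begin{prop}\label{norml}
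Let $E/K$ be finite, let $A$ be an \'etale $E$-algebra all of whose
factors are good, and let $x\in T(A)$. Then
$\cl{A,x}=\cl{E,N_{A/E}\,x}$ in $A_0((X_T)_E)$. In particular, if $E$
is good, then $\chi\colon A_0((X_T)_E)\to H^1(E,S)$ is an isomorphism.
\end{prop}

\begin{proof}
By \eqref{expand}, it is enough to prove that
$\nu_{A/E}(x)\in\Rat(E)$ for all such $E,A,x$ with
$d=[A:E]\geqslant2$.

For each factor $A_i$ of $A$ choose a smooth geometrically connected
curve in $(X_T)_{A_i}$ through $x_i$ and $o$. Let $n$ be a multiple of
$m$ such that all the divisors $x_i+(n-1)\,o$ are very ample. Let
$\Omega/E$ be a finite Galois extension which contains $L$ and splits
$A$. Apply Hilbert's theorem to the product of the Weil restrictions to
$E$ of the universal divisors; its base is $E$-rational. We get reduced
members $D_i$ of these linear systems, supported in $T$, such that
$\Gamma_\Omega$ acts transitively on $\prod_{\varphi\in\Phi}D_\varphi$.
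Here $D_\varphi$ is the set of $n$ geometric points of the divisor
corresponding to $\varphi\in\Phi=\Hom_E(A,\overline K)$.

Specialization along the pencils joining $D_i$ to $x_i+(n-1)\,o$ shows
that, modulo $\Rat(E)$,
\[
 \nu_{A/E}(x)\equiv\prod_\varphi\ \sum_{y\in D_\varphi}([y]-1)
 =\tr_{E'/E}\,\nu_{A\otimes E'/E'}(s).
\]
In this formula $s=(s_\varphi)$ is any element of $\prod D_\varphi$, and
$E'$ is its field of definition.

Fix $\varphi$, and let $M\supset\varphi(A)$ be the field of definition
of $s_\varphi\in D_\varphi$. It is good. The corresponding factor of
$A\otimes E'$ is $M'=ME'$. The degree $[LM':LM]$ is the size of the
orbit of $s$ under $\Gamma_{LM}$. It is a multiple of the size of the
orbit under the normal subgroup $\Gamma_{\Omega M}$, which is
$n^{d-1}$. By Lemma~\ref{coh}(b), the point $s_\varphi$ is
$R$-equivalent to $o$ over $M'$. Lemma~\ref{nu0} now gives
$\nu_{A\otimes E'/E'}(s)\in\Rat(E')$.

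If $E$ is good, every class is therefore of the form $\cl{E,x}$. This
gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{thmB}}]
The group $H^1(F,S)$ is finite, so the $p$-primary part of $A_0(X)$ is
finite by Theorem~\ref{thmA}.

\smallskip
\emph{Local fields.} For a prime $\ell\neq p$ the finiteness of the
$\ell$-primary part follows from two known theorems. By Gabber's theorem
\cite[X, Theorem 2.4]{ILO}, some projective alteration of $X$ of degree
prime to $\ell$ has a regular projective flat model $\mathcal X$, over a
finite extension of the ring of integers, whose reduced special fibre
has simple normal crossings. By \cite{SS}, the group
$\CH_1(\mathcal X)/\ell^r$ is isomorphic to the finite group
$H^{2d}_{\text{\'et}}(\mathcal X,\mu_{\ell^r}^{\otimes d})$, where
$d=\dim X$. It maps onto $\CH_0(X)/\ell^r$. Since $A_0(X)$ is a direct
summand of $\CH_0(X)$ of finite exponent, it is finite.

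\smallskip
\emph{Global fields.} Let $T$ be a maximal torus of a Borel subgroup of
the quasisplit inner form of $G$. Choose a finite Galois extension of
$F$ splitting $G$ and a flasque torus $S$ for $T$, and let $L$ be its
perfect closure. Let $\Sigma$ contain the places where this extension
ramifies and those where $G$ is not quasisplit.

Every large field $M$ is then good. Moreover $G_M$ is quasisplit at all
places, hence quasisplit by the Hasse principle for adjoint groups
\cite{Ha}. By Lemma~\ref{qs} and Proposition~\ref{norml}, there are
isomorphisms
\begin{equation}\label{big}
 A_0(X_{M'})\cong H^1(M',S)
\end{equation}
for all finite extensions $M'/M$, compatible with transfers.

Fix a large field $M_0$ linearly disjoint from $L$; one exists by
Proposition~\ref{move} with $\alpha=0$. Let $\mathcal K\subset A_0(X)$ be
the group of classes of order prime to $p$ which vanish over $F_v$ for
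all $v\in\Sigma$. By what has been proved, it has finite index. It
injects into $A_0(X_K)$, because $K/F$ is purely inseparable.

Let $\alpha\in\mathcal K$. By Proposition~\ref{move}, $\alpha_K$ is a
transfer from a large field $M$ linearly disjoint from $LM_0$. Then
$MM_0$ is linearly disjoint from $LM$ over $M$. By \eqref{big} and
Lemma~\ref{coh}(a), $\alpha_K$ is a transfer from $MM_0$, and hence from
$M_0$. Thus $\mathcal K$ embeds in
$\tr_{M_0/K}A_0(X_{M_0})$, which is finite by \eqref{big}. This proves
(a).

\smallskip
For (b) we may assume that $G=T$, by Lemma~\ref{qs}. A locally trivial
class in $H^1(F,S)$ is $\partial(x)$ for a point $x\in T(F)$ which is
$R$-equivalent to $o$ at every place. Then $\cl{F,x}$ is locally
trivial, so the map in (b) is onto.

Now let $\alpha$ be locally trivial with $\chi(\alpha)=0$. By
Theorem~\ref{thmA} it lies in $\mathcal K$. Propositions~\ref{move} and
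\ref{norml} give
\[
 \alpha_K=\cl{M,y}=\cl{K,N_{M/K}\,y}.
\]
Since $\chi(\alpha_K)=0$, the point $N_{M/K}\,y$ is $R$-equivalent to
$o$. Hence $\alpha_K=0$, and so $\alpha=0$.
\end{proof}

\end{document}
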